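\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Oscillating Sequences, Shifts and Mean-L-Stability]{Oscillating Sequences, Shifts and Mean-Lyapunov-Stability: a Short Proof of the Fan--Jiang Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fan and Jiang that every oscillating sequence is linearly disjoint from every flow which is minimally mean attractable and minimally mean-L-stable, with uniform convergence on minimal sets. The proof applies Parseval's identity to the shifts of a single orbit. It uses no invariant measure, no spectral theorem and no property of minimal sets. As a consequence, the convergence is uniform on every mean-L-stable sub-flow, minimal or not.
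\end{abstract}

\maketitle

\section{\bf Introduction}

By a {\em flow} $\mathcal{X}=(X,T)$ we mean a continuous self-map $T$ of a compact metric space $(X,d)$. For a complex sequence ${\bf c}=(c_n)_{n\ge1}$ and a function $f$ in the space $C(X)$ of continuous complex functions, put
$$
S_Nf(x)=\frac1N\sum_{n=1}^N c_nf(T^nx).
$$
The sequence ${\bf c}$ is {\em linearly disjoint} from $\mathcal X$ when $S_Nf(x)\to0$ for all $f\in C(X)$ and $x\in X$. According to Sarnak's conjecture~\cite{Sa}, this should hold whenever ${\bf c}$ is the M\"obius function and $\mathcal X$ has zero topological entropy.

Fan and Jiang~\cite{FJ} found a large class of flows for which only two properties of ${\bf c}$ matter. These are the oscillating condition
\begin{equation}\label{osc}
\sigma_N(t):=\frac1N\sum_{n=1}^Nc_ne^{-2\pi int}\longrightarrow0,
\quad\forall t\in\mathbb T=\mathbb R/\mathbb Z,
\end{equation}
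and the growth condition
\begin{equation}\label{growth}
\sum_{n=1}^N|c_n|^\lambda=O(N)\quad\hbox{for some }\lambda>1.
\end{equation}
Their main result \cite[Theorem 1]{FJ} says that such a sequence is linearly disjoint from each flow that is both minimally mean attractable and minimally mean-L-stable, and that $S_Nf\to0$ uniformly on each minimal subset.

The proof in \cite{FJ} begins with the equicontinuity of the family $(S_Nf)$ on a minimal set and extracts a limit function by the Arzel\`a--Ascoli theorem. To see that this function vanishes, it constructs an invariant measure, locates its support by Gottschalk's theorem, applies the spectral lemma, and passes to an almost everywhere convergent subsequence. The first step also needs a supplement: in the proof of \cite[Proposition 6]{FJ} (arXiv version), the threshold $N^*$ depends on the pair of points but is used for all pairs. The required uniformity was established for minimal flows by Huang, Li, Thouvenot, Xu and Ye~\cite{HLTXY} using Baire's theorem, and for all flows by Qiu and Zhao~\cite{QZ} using the ergodic decomposition.

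Parts of the theorem can also be reached through structure theory. A minimal mean-L-stable flow is an isomorphic extension of a group rotation (Li, Tu and Ye~\cite{LTY}, Downarowicz and Glasner~\cite{DG}), and disjointness from a bounded sequence lifts to such extensions (Downarowicz and Kasjan~\cite{DK}). Huang, Wang and Zhang~\cite{HWZ} reproved the M\"obius case from this structure and a theorem of Matom\"aki, Radziwi\l\l\ and Tao.

We prove the full theorem by working on one orbit at a time. An oscillating sequence cannot correlate simultaneously with a positive proportion of the shifts of a bounded sequence. On the other hand, an orbit of a mean-L-stable flow is close in the mean to a positive proportion of its own shifts. Hence the oscillating sequence cannot correlate with that orbit. From \cite{FJ} we keep two ideas: H\"older's inequality for comparing orbits, and dominated convergence for $|\sigma_N|^2$ on the circle. None of the steps and results listed in the two preceding paragraphs is invoked.

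The paper is arranged in the following way. Section 2 contains the statement about shifts (Proposition~\ref{shifts}). In Section 3, we recall the dynamical definitions and draw two consequences of compactness (Propositions~\ref{returns} and~\ref{uniform}); the second supplies the uniformity mentioned above. In Section 4, we deduce the theorem (Theorem~\ref{main}) and uniform convergence on all mean-L-stable flows (Corollary~\ref{mls}).

\section{\bf Oscillating Sequences and Shifts}

\begin{definition}[\cite{FJ}]
A complex sequence ${\bf c}$ satisfying (\ref{osc}) and (\ref{growth}) is called an {\em oscillating sequence}.
\end{definition}

By (\ref{growth}) and H\"older's inequality, the means $\frac1N\sum_{n=1}^N|c_n|$ are bounded, so the functions $\sigma_N$ are uniformly bounded. We write
$$
\overline D(R)=\limsup_{H\to\infty}\frac{\sharp(R\cap[1,H])}{H}
$$
for the upper density of a set $R\subseteq\mathbb N=\{1,2,\dots\}$.

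\begin{proposition}\label{shifts}
Let ${\bf c}$ be an oscillating sequence, let $(a_n)$ be a bounded complex sequence, and let $R\subseteq\mathbb N$ satisfy $\overline D(R)>0$. Then
$$
m_N:=\inf_{h\in R}\Big|\frac1N\sum_{n=1}^Nc_na_{n+h}\Big|\longrightarrow0
\quad\hbox{as }N\to\infty.
$$
\end{proposition}

\begin{proof}
Let $P_H(t)=\sum_{k=1}^Ha_ke^{2\pi ikt}$. For $1\le h\le H-N$, the coefficient of $e^{2\pi iht}$ in the product $\sigma_NP_H$ is exactly $\frac1N\sum_{n=1}^Nc_na_{n+h}$. So Parseval's identity gives
\begin{equation}\label{parseval}
m_N^2\,\frac{\sharp(R\cap[1,H-N])}{H}
\le\int_{\mathbb T}|\sigma_N(t)|^2\,\frac{|P_H(t)|^2}{H}\,dt.
\end{equation}
The measures $H^{-1}|P_H(t)|^2dt$ have mass at most $\sup_k|a_k|^2$. Hence we can let $H\to\infty$ along a sequence on which $\sharp(R\cap[1,H])/H\to\overline D(R)$ and these measures converge weakly to a finite measure $\nu$ on $\mathbb T$. This choice does not involve $N$, and we obtain
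$$
m_N^2\,\overline D(R)\le\int_{\mathbb T}|\sigma_N|^2\,d\nu,\quad\forall N\ge1.
$$
The right side tends to $0$ by (\ref{osc}) and dominated convergence.
\end{proof}

\begin{remark}
The measure $\nu$ is a correlation measure of the sequence $(a_n)$, a construction going back to Wiener~\cite{Wi}. It takes over the role that the spectral measure of $f$ plays in \cite{FJ}. For related cancellation results in the setting of stationary processes, see Tal~\cite{Tal}.
\end{remark}

\section{\bf Mean-L-Stability and Mean Attractability}

For $x,y\in X$, set
$$
d_N(x,y)=\frac1N\sum_{n=1}^Nd(T^nx,T^ny),\qquad
d_B(x,y)=\limsup_{N\to\infty}d_N(x,y).
$$
The function $d_B$ is the Besicovitch pseudo-metric. It satisfies the triangle inequality, and it is invariant: $d_B(Tx,Ty)=d_B(x,y)$. From now on, $K$ denotes a non-empty closed subset of $X$ with $TK\subseteq K$. It is {\em minimal} if it contains no smaller such set.

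\begin{definition}[Fomin \cite{Fo}]
The flow $(K,T)$ is {\em mean-L-stable} ({\bf MLS}) if each $\epsilon>0$ admits a $\delta>0$ such that
$$
\overline D\big(\{n\in\mathbb N\;|\;d(T^nx,T^ny)\ge\epsilon\}\big)<\epsilon
$$
for all $x,y\in K$ with $d(x,y)<\delta$.
\end{definition}

\begin{definition}[\cite{FJ}]
Let
$$
\hbox{\rm Basin}(K)=\Big\{x\in X\;\Big|\;\inf_{z\in K}d_B(x,z)=0\Big\}.
$$
The flow $\mathcal X$ is {\em minimally mean attractable} ({\bf MMA}) if the basins of its minimal subsets cover $X$. It is {\em minimally mean-L-stable} ({\bf MMLS}) if $(K,T)$ is {\bf MLS} whenever $K$ is minimal.
\end{definition}

These notions do not change when $d$ is multiplied by a positive constant, so we assume that $d\le1$.

Suppose $(K,T)$ is {\bf MLS}. Given $\epsilon>0$, the definition applied with $\epsilon/2$ provides a $\delta>0$ such that
\begin{equation}\label{cont}
x,y\in K,\ \ d(x,y)<\delta\quad\Longrightarrow\quad d_B(x,y)<\epsilon.
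\end{equation}
Since $|d_B(x,y)-d_B(x',y')|\le d_B(x,x')+d_B(y,y')$, it follows that $d_B$ is continuous on $K\times K$.

\begin{proposition}\label{returns}
Suppose $(K,T)$ is {\bf MLS}. For all $z\in K$ and $\epsilon>0$, the set
$$
R(z,\epsilon)=\{h\in\mathbb N\;|\;d_B(z,T^hz)<\epsilon\}
$$
has positive upper density.
\end{proposition}

\begin{proof}
Take $\delta$ from (\ref{cont}) and cover $K$ by finitely many sets of diameter less than $\delta$. The orbit of $z$ visits one of them at a set of times $A$ with $\overline D(A)>0$. Let $m=\min A$. Whenever $m+h\in A$, we have $d_B(z,T^hz)=d_B(T^mz,T^{m+h}z)<\epsilon$.
\end{proof}

\begin{proposition}\label{uniform}
Suppose $(K,T)$ is {\bf MLS}. For every $\epsilon>0$ there is an integer $M\ge1$ such that
$$
d_N(x,y)\le d_B(x,y)+\epsilon+\frac MN,\quad\forall x,y\in K,\ \forall N\ge1.
$$
\end{proposition}

\begin{proof}
The open sets $\{d_k<d_B+\epsilon\}$, $k\ge1$, cover the compact space $K\times K$. Choose $M$ so that the first $M$ of them do. We use induction on $N$. For $N\le M$ the inequality holds because $d\le1$. For $N>M$, take $k\le M$ with $d_k(x,y)<d_B(x,y)+\epsilon$. The induction hypothesis and the invariance of $d_B$ give
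\begin{align*}
Nd_N(x,y)&=k\,d_k(x,y)+(N-k)\,d_{N-k}(T^kx,T^ky)\\
&\le N\big(d_B(x,y)+\epsilon\big)+M.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The implication (\ref{cont}) is one half of \cite[Lemma 3.1]{LTY}, and Proposition~\ref{returns} is the usual pigeonhole proof of recurrence for isometries. Proposition~\ref{uniform} is a form of the uniformity results of \cite{DG,HLTXY,QZ} and belongs to the family of semi-uniform ergodic theorems~\cite{SS}. Cutting an orbit into good blocks of bounded length is a classical device; see Katznelson and Weiss~\cite{KW}. The continuity of $d_B$ is also used, to close a gap in an estimate for ergodic averages, in the recent preprint~\cite{UB}.
\end{remark}

\section{\bf Disjointness}

The last assertion below is \cite[Theorem 1]{FJ}.

\begin{theorem}\label{main}
Let ${\bf c}$ be an oscillating sequence, $\mathcal X=(X,T)$ a flow, and $f\in C(X)$. If a sub-flow $(K,T)$ is {\bf MLS}, then $S_Nf\to0$ uniformly on $K$ and at every point of $\hbox{\rm Basin}(K)$.

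In particular, if $\mathcal X$ is {\bf MMA} and {\bf MMLS}, then $S_Nf(x)\to0$ for every $x\in X$, uniformly on each minimal subset.
\end{theorem}

\begin{proof}
Rescale ${\bf c}$ so that $\sum_{n=1}^N|c_n|^\lambda\le N$ for all $N$. Then $\|S_Ng\|_\infty\le\|g\|_\infty$ for all $g\in C(X)$. Since Lipschitz functions are dense in $C(X)$, we may assume that $f$ is Lipschitz, and then that its Lipschitz constant is at most $1$. Let $1/\lambda+1/q=1$. H\"older's inequality and $d^{\,q}\le d$ yield
\begin{equation}\label{holder}
|S_Nf(x)-S_Nf(y)|\le d_N(x,y)^{1/q},\quad\forall x,y\in X.
\end{equation}

Fix $\epsilon>0$ and take $M$ from Proposition~\ref{uniform}. For $z\in K$, let $V_z=\{x\in K\;|\;d_B(x,z)<\epsilon\}$. If $x\in V_z$, $h\in R(z,\epsilon)$ and $N\ge M/\epsilon$, then
$$
d_N(x,T^hz)\le d_B(x,z)+d_B(z,T^hz)+2\epsilon\le4\epsilon.
$$
Hence, by (\ref{holder}), for all $N\ge M/\epsilon$,
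$$
\sup_{x\in V_z}|S_Nf(x)|\le(4\epsilon)^{1/q}+\inf_{h\in R(z,\epsilon)}|S_Nf(T^hz)|.
$$
The last term tends to $0$ by Proposition~\ref{returns} and Proposition~\ref{shifts}, applied to $a_n=f(T^nz)$. The sets $V_z$ are open in $K$, so finitely many of them cover $K$. Thus $\limsup_N\sup_K|S_Nf|\le(4\epsilon)^{1/q}$ for every $\epsilon>0$, which is the uniform convergence on $K$.

For any $x\in X$ and $z\in K$, it now follows from (\ref{holder}) that
$$
\limsup_{N\to\infty}|S_Nf(x)|\le d_B(x,z)^{1/q}.
$$
If $x\in\hbox{\rm Basin}(K)$, the infimum of the right side over $z$ is $0$. The last assertion follows by letting $K$ range over the minimal subsets.
\end{proof}

Taking $K=X$, we get the following.

\begin{corollary}\label{mls}
Suppose $\mathcal X$ is {\bf MLS}, for instance equicontinuous. Then $S_Nf\to0$ uniformly on all of $X$, for every oscillating sequence and every $f\in C(X)$.
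\end{corollary}

The pointwise form of this corollary was previously obtained by checking separately that such flows are {\bf MMA}; see \cite[Corollary 2]{FJ} and \cite[Section 2.2]{HWZ}. That verification is no longer needed.

Davenport~\cite{Da} proved that $\sup_t|\sigma_N(t)|\to0$ when ${\bf c}$ is the M\"obius function. As this function is bounded, we also recover \cite[Corollary 1]{FJ}.

\begin{corollary}\label{mobius}
The M\"obius function is linearly disjoint from every flow that is both {\bf MMA} and {\bf MMLS}.
\end{corollary}

\begin{remark}
For Corollary~\ref{mobius}, even the weak limit and the dominated convergence theorem can be omitted, because (\ref{parseval}) gives at once
$$
m_N^2\,\overline D(R)\le\sup_k|a_k|^2\,\sup_t|\sigma_N(t)|^2.
$$
\end{remark}

\begin{remark}
It is essential in the proof that the threshold $M/\epsilon$ does not depend on $h$. The sequence $a_n=e^{2\pi i\sqrt n}$ satisfies $a_{n+h}-a_n\to0$ for every $h$, so it is at mean distance zero from all its shifts. Nevertheless it has correlation $1$ with $c_n=\overline{a_n}$, which is oscillating (sum by parts for $t\ne0$ and compare with an integral for $t=0$). Proposition~\ref{uniform} is what excludes this behavior.
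\end{remark}

\end{document}
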